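# A converse to Bézout's theorem, and pencils of plane curves with one base point in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moschetti, Pirola and Stoppino asked whether every degree $d\ge3$ admits a pencil of plane curves with one base point, smooth general member and no reducible member. They settled $d=3,4$. We answer the question in all degrees. In fact the base multiplicities can be any partition of $d^2$, and every singular member can be required to have just one node. We also prove that every partition of $de$ is the list of intersection multiplicities of two smooth plane curves of degrees $d$ and $e$, and that the same holds on every smooth projective surface up to a linear error. As an application we obtain an asymptotically optimal existence theorem for curves with arbitrary simple singularities on any such surface.

## 1. Introduction

We work over $\mathbb C$. For curves, "irreducible" includes "reduced".

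### Pencils

Moschetti, Pirola and Stoppino asked [MPS1, Question 1.1] whether, for every $d\ge 3$, there is a pencil of plane curves of degree $d$ such that

- **(C1)** there is only one base point;
- **(C2)** the general member is smooth;
- **(C3)** all members are irreducible.

For $d=3$ such pencils come from points of order nine on a cubic [Ga], [Ko, Example 46], and they are classified in [MPS1]. The case $d=4$ is the main application of the theory of conic linear series in [MPS2]. To my knowledge, no case with $d\ge5$ was known.

The *multiplicity* of a base point is the local intersection number of two distinct members there.

**Theorem A.** *Let $d\ge3$, and let $m_1,\dots,m_r$ be positive integers with sum $d^2$. There is a pencil of plane curves of degree $d$ with exactly $r$ base points, of multiplicities $m_1,\dots,m_r$, such that:*

1. *every member is either smooth, or irreducible with one node as its only singularity;*
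2. *exactly $2(d-1)(d-2)+r-1$ members are singular;*
3. *the nearby pencils with the same base multiplicities form a smooth family of dimension $3d-2+r$.*

The case $r=1$ answers the question. The follow-up [MPS1, Question 1.2] asks about dimensions, isotriviality and singular members. We show that the smooth members of our family fill a locus of codimension $d(d-3)/2$, and that *every* pencil satisfying (C1)–(C3) is non-isotrivial (§5.2). We do not classify all such pencils.

### The converse of Bézout's theorem

Linear algebra on a fixed curve of degree $d$ prescribes only about half of its $d^2$ intersections with a second curve of degree $d$. For example, Nikitin [Ni] obtains in this way every single multiplicity up to $d(d+3)/2-1$. Special larger values are classical, such as $d^2$ at a total flex. We show that Bézout's theorem is the only constraint.

**Theorem B.** *Let $d,e\ge1$, and let $m_1,\dots,m_r$ be positive integers with sum $de$. There are smooth plane curves of degrees $d$ and $e$ meeting in exactly $r$ points, with multiplicities $m_1,\dots,m_r$. They can be chosen so that the nearby pairs with these multiplicities form a smooth family of the expected codimension $de-r$.*

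**Theorem C.** *Let $H$ be a very ample divisor on a smooth projective surface $S$. There is a constant $c$ with the following property. If $d,e>c$ and $m_1,\dots,m_r\ge2$ satisfy*
$$\sum m_i\le (d-c)(e-c)H^2,$$
*then there are smooth curves in $|dH|$ and $|eH|$ that meet with multiplicities $m_1,\dots,m_r$ at $r$ points and transversally elsewhere.*

### Curves with prescribed singularities

Call a reduced curve *T-smooth* if its complete linear system induces a joint versal deformation of its singular points. For a T-smooth curve in $|dH|$ with simple (ADE) singularities, the total Milnor number $\mu$ satisfies
$$\mu\le \dim|dH|=\tfrac12d^2H^2+O(d).$$

Finding sufficient conditions with the same leading term is a central aim of the programme surveyed in [GS]. The best earlier results I know are these.

- Shustin and Westenberger [SW] reach the coefficient $\frac12$ in the plane for simple types that are *fixed* as $d\to\infty$.
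- For unrestricted types, Shustin [Sh] proves existence in the plane when $\mu\le(d^2-2d+3)/9$.
- A single $A_k$ is available for every $k$ up to about $d^2/4$ [Los]. Some special larger values of $k$ are also known.
- On arbitrary surfaces, there are quadratic conditions with non-optimal constants [KT], [Sh].

We obtain the optimal coefficient uniformly for all simple types, on every surface.

**Theorem D.**

1. *If $d\ge2$ and $\sum(k_i+1)\le\lfloor d^2/2\rfloor$, there is a T-smooth plane curve of degree $d$ whose singularities are exactly $A_{k_1},\dots,A_{k_r}$. It can be taken irreducible if the inequality is strict.*
2. *Let $(S,H)$ be as in Theorem C and let $\kappa>0$. For $d\ge d_0(S,H,\kappa)$, every collection of ADE singularities with $\mu\le\frac12(1-\kappa)d^2H^2$ is the full collection of singularities of an irreducible T-smooth curve in $|dH|$.*

Part 2 uses the theorem of [SW] for the types of bounded Milnor number. Everything else uses only standard facts.

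### Method

We pass from degrees $(d-1,e+1)$ to degrees $(d,e)$ by adding a line through the point of contact and smoothing the resulting node. The local model in §3 was suggested by the rational bridges in the theory of twisted differentials [BCGGM]. Section 6 uses a toric degeneration of Newton–Okounkov type, as in [An]. Lemma 7.3 is a simple form of Viro–Shustin patchworking [GS], close to Dumnicki's diagram cutting [Du].

## 2. Versality

Let $f$ be a $k$-tuple of holomorphic functions near a point $p$ of a smooth surface. Assume that $f$ defines a reduced curve ($k=1$) or a finite scheme ($k=2$). Put
$$T^1_p(f)=\mathcal O_p^k\big/\big((f)\mathcal O_p^k+\{\xi f:\xi\text{ a vector field}\}\big).$$

A holomorphic family $f_s$, parametrized by a manifold, is *versal at $s_0$ along a finite set $\Sigma$* if its derivative in $s$ maps onto $\bigoplus_{p\in\Sigma}T^1_p(f_{s_0})$. Equivalently, the classifying map to the product of the semiuniversal deformation spaces is a submersion. This depends only on the family of zero schemes.

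We use two standard consequences; see [Loo, Ch. 6] or [GLS, §II.1].

**(V1)** In a versal family, all combinations of small deformations of the germs occur, and the family remains versal along the resulting points. The locus where all the germs persist is a submanifold. Its tangent space is the kernel of the map to $\bigoplus T^1_p$.

**(V2)** Suppose that $f_{s,t}$ depends holomorphically on a further parameter $t$, and that $f_{s,0}$ is versal at $s_0$ along $\Sigma$. Then for each small $t$ there is an $s$ near $s_0$ such that $f_{s,t}$ has isomorphic germs at points near $\Sigma$. The family with this fixed $t$ is versal along those points.

Statement (V2) is the implicit function theorem applied to the classifying map.

The scheme $\{t^n=0\}\subset\mathbb C$ has $\dim T^1=n-1$. It deforms to $r$ points of lengths $m_1,\dots,m_r$, for every partition $n=\sum m_i$.

Fix an integer $N\ge1$ and set
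$$P_k=\langle x^iy^j:\ i,j\ge0,\ i+Nj\le Nk\rangle .$$
For $N=1$ these are the equations of plane curves of degree $k$. The spaces $P_k$ are preserved by translations and by the shears $y\mapsto y+\gamma x$.

A pair $(F,G)\in P_d\oplus P_e$ has *versal contact $n$* at $p$ if three conditions hold:

- the curve $F=0$ is smooth at $p$;
- the restriction of $G$ to it vanishes to order exactly $n$ at $p$;
- the family $P_d\oplus P_e$ is versal at $(F,G)$ along $p$.

This property is unchanged if $G$ is replaced by $G+WF$ with $W\in P_{e-d}$.

Suppose that $p=0$ and $F_x(0)\ne0$. Then $y$ is a coordinate on $F=0$, and $\mathcal O_0/(F,G)=\mathbb C[y]/(y^n)$. Under a variation $(\dot F,\dot G)$, the restriction of $G$ to the moving curve $F=0$, viewed as a function of $y$, has first variation
$$\dot G-(G_x/F_x)\dot F. \tag{1}$$

**Lemma 2.1.** *If the contact is versal, every element of $\mathbb C[y]/(y^n)$ has the form (1) with $(\dot F,\dot G)\in P_d\oplus P_e$ and $\dot F(0)=0$.*

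*Proof.* Formula (1) identifies $T^1_0(F,G)$ with $\mathbb C[y]/(y^{n-1})$. So versality gives surjectivity modulo $y^{n-1}$.

The variation $(F_y,G_y)$ gives the derivative of $G|_{F=0}$, which has order exactly $n-1$. This proves surjectivity modulo $y^n$.

The variation $(F_x,G_x)$ gives zero. Adding a multiple of it makes $\dot F(0)=0$. ∎

## 3. The induction

**Proposition 3.1.** *For all $1\le d\le e$, some pair in $P_d\oplus P_e$ has versal contact $Nde$ at a point.*

*Proof.* We use induction on $d$, for all $e\geq d$ at once. For $d=1$ take $(y,x^{Ne})$.

Let $d\ge2$ and put
$$a=N(d-1)(e+1),\qquad b=N(e-d+1),\qquad n=a+b=Nde .$$
By induction, some $(D_0,R_0)\in P_{d-1}\oplus P_{e+1}$ has versal contact $a$ at a point $p$. After a translation and a shear, $p=0$ and the line $L=\{y=0\}$ is transverse to $D_0=0$ at $p$.

**Step 1: the family.** Every $Q\in P_{e+1}$ with $Q(0)=0$ can be written as
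$$Q=yV-x^bU+D_0W,\qquad U\in P_d,\quad V\in P_e,\quad W\in P_{e-d+2},\quad U(0)\ne0. \tag{2}$$

Indeed, $D_0(x,0)$ has a simple zero at $0$. So there is a polynomial $W(x)$ of degree less than $b$ such that $Q(x,0)-D_0(x,0)W(x)$ has order exactly $b$. Write this difference as $-x^bU(x)$. Then $\deg U\le N(e+1)-b=Nd$, and $Q+x^bU-D_0W$ is divisible by $y$.

Apply (2) to $R_0$ and subtract the multiple of $D_0$. We may then assume that
$$R_0=yV_0-x^bU_0,\qquad U_0(0)\neq0.$$

Let $s=(D,M,U,V)$ vary near $s_0=(D_0,x^b,U_0,V_0)$ in $P_{d-1}\oplus P_{e-d+1}\oplus P_d\oplus P_e$. For small $\varepsilon$, define
$$F=yD+\varepsilon U\in P_d,\qquad G=MD+\varepsilon V\in P_e,\qquad R=yV-MU .$$
These satisfy
$$VF-UG=DR,\qquad yG-MF=\varepsilon R. \tag{3}$$
Since $U$ is a unit near $p$, the ideals $(F,G)$ and $(F,R)$ agree there when $\varepsilon\ne0$.

The functions
$$u=y,\qquad v=-D/U$$
are coordinates near $p$, depending holomorphically on $s$. In these coordinates $F=U(\varepsilon-uv)$.

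**Step 2: a normal form.** The function $R_0$ has order $a$ on $v=0$ and order $b$ on $u=0$. Hence $(uv,R_0)=(uv,u^a+\gamma_0 v^b)$ for some constant $\gamma_0\ne0$. The quotient by this ideal has the basis
$$1,u,\dots,u^{a-1},v,\dots,v^b.$$

Regard $\mathbb C\{u,v,s-s_0\}/(R)$ as a module over the convergent power series in $uv$ and $s-s_0$. By the Weierstrass finiteness theorem, the same monomials generate it. Expressing $u^a$ in terms of them gives
$$R=\omega\cdot\Big(u^a+\sum_{i=0}^{a-1}c_iu^i+\sum_{j=1}^{b}c_{-j}v^j\Big),\qquad c_i=c_i(s,uv). \tag{4}$$

At $(s_0,0)$ we have $c_{-b}=\gamma_0$, and all other $c_i$ vanish. The relation initially says that the bracket is a multiple of $R$. Restricting to $v=0$, $s=s_0$ shows that the multiplier is a unit. This justifies (4), with $\omega$ a unit.

**Step 3: the coefficients vary independently.** We claim that
$$s\longmapsto\big(c_i(s,0)\big)_{-b<i<a}$$
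is a submersion at $s_0$. By (4), the first variations of $R|_{v=0}$ and $R|_{u=0}$ are respectively
$$\omega\sum_{i=0}^{a-1}\dot c_iu^i \pmod{u^a},\qquad \omega\sum_{j=0}^{b-1}\dot c_{-j}v^j\pmod{v^b}.$$

Varying only $M$ changes $R|_{u=0}$ by $-U_0\dot M(x,0)$. The polynomial $\dot M(x,0)$ can be any polynomial of degree less than $b$. So $\dot c_0,\dot c_{-1},\dots,\dot c_{1-b}$ can be prescribed arbitrarily.

It remains to prescribe $\dot c_1,\dots,\dot c_{a-1}$ while keeping $\dot c_0=\dots=\dot c_{1-b}=0$. Lemma 2.1 gives a variation $(\dot D,\dot R)$ with $\dot D(0)=0$ that has the required effect on $R|_{v=0}$. Since $\dot c_0=0$, we have $\dot R(0)=0$.

By (2), we can change $\dot R$ by a multiple of $D_0$ so that $\dot R=y\dot V-x^b\dot U$. This does not change its effect on $R|_{v=0}$.

Along the line $s_0+t(\dot D,0,\dot U,\dot V)$, the point $u=v=0$ stays at the origin, and $R|_{u=0}=-x^bU$ keeps order $b$. Thus $c_0,\dots,c_{1-b}$ remain zero. This proves the claim.

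**Step 4: merging the intersection points.** Now write $c_i=c_i(s,\varepsilon)$. Choose a holomorphic root $\gamma=c_{-b}^{1/b}$, and set $\delta=\gamma\varepsilon$ and $c'_j=\gamma^{-j}c_{-j}$. By Step 3,
$$\Psi(s,\varepsilon)=(c_0,\dots,c_{a-1},c'_1,\dots,c'_{b-1},\delta)\in\mathbb C^n$$
is a submersion near $(s_0,0)$, and $\Psi(s_0,0)=0$.

For $\varepsilon\ne0$, the curve $F=0$ near $p$ is the annulus $v=\varepsilon/u$. By (3) and (4), the restriction of $G$ to this annulus is a unit times
$$\Pi(u)=u^n+\sum_{i=0}^{a-1}c_iu^{b+i}+\sum_{j=1}^{b-1}c'_j\delta^ju^{b-j}+\delta^b .$$

Consider the path in $\mathbb C^n$ given by
$$c_i=\binom n{a-i}\lambda^{b(a-i)},\qquad c'_j=\binom n{a+j}\lambda^{a(b-j)},\qquad\delta=\lambda^n. \tag{5}$$
Lift it through $\Psi$ to a holomorphic path $(s(\lambda),\varepsilon(\lambda))$ starting at $(s_0,0)$. Along this path,
$$\Pi(u)=(u+\lambda^b)^n.$$
So for small $\lambda\ne0$, the pair $(F,G)$ has contact $n$ at a point $p_\lambda$, with
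$$u(p_\lambda)=-\lambda^b,\qquad |v(p_\lambda)|\asymp|\lambda|^a,\qquad|\varepsilon|\asymp|\lambda|^{a+b}. \tag{6}$$

Where $\delta\ne0$, the coefficients of $\Pi$ are local coordinates on the target of $\Psi$. Hence $(s,\varepsilon)\mapsto\Pi$ is a submersion to the space of monic polynomials of degree $n$. The contact at $p_\lambda$ is therefore versal. ∎

## 4. Plane curves: proof of Theorem B

In §§4–5 we take $N=1$ and regard elements of $P_k$ as forms of degree $k$. We use the same letter for a form and its curve. For a smooth plane curve $C$ of degree $d$ and a point $p\in C$, put
$$\eta(C,p)=\mathcal O_C(1)(-dp)\in\operatorname{Pic}^0(C).$$

**Proposition 4.1.** *The pair of Proposition 3.1 can be chosen so that $C=\{F=0\}$ and the point of contact $p$ satisfy the following.*

1. *$C$ is smooth. Hence, by Bézout's theorem, $G$ meets $C$ only at $p$.*
2. *Every line through $p$ meets $C$ in at least $d-1$ distinct points.*
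3. *If $d\ge3$, then $\eta(C,p)$ has order exactly $e$.*

*Proof.* We carry these properties through the induction of §3, keeping its notation. They are clear for $d=1$.

Assume them for $(D_0,R_0,p)$. Choose the shear so that $L$ is transverse to $D_0$ everywhere. Let $C_\lambda$ be the curve $F=0$ along the path (5).

*Proof of 1.* The singular points of $L\cup D_0$ are the nodes $L\cap D_0$. The form $U_0$ is nonzero at $p$. It is also nonzero at the other nodes, since there $-x^bU_0=R_0\ne0$. So near each node $C_\lambda$ is a smooth annulus, as in Step 1 of §3. Elsewhere it is smooth by continuity.

*Proof of 2.* The assertion is trivial for $d=2$, so let $d\ge3$. Then $a>2b$.

By (6), the function $v=\varepsilon/u$ and its first two derivatives at $u=-\lambda^b$ tend to zero. Thus the 2-jet of $C_\lambda$ at $p_\lambda$ converges to the 2-jet of $D_0$ at $p$.

Suppose that, along a sequence $\lambda\to0$, there are lines $\ell_\lambda\ni p_\lambda$ meeting $C_\lambda$ in at most $d-2$ points. We may assume that $\ell_\lambda\to\ell\ni p$.

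First let $\ell\ne L$. By induction, $\ell\cap D_0$ has at least $d-2$ points, so $m=(\ell\cdot D_0)_p\le2$. Near each of these points there must be exactly one point of $\ell_\lambda\cap C_\lambda$. Hence
$$(\ell_\lambda\cdot C_\lambda)_{p_\lambda}=\big(\ell\cdot(L+D_0)\big)_p=m+1\le3 .$$
Convergence of the 2-jets gives $(\ell\cdot D_0)_p\ge m+1$, a contradiction.

Now let $\ell=L$. Choose linear parametrizations of $\ell_\lambda$ converging to one of $L$. The form $y$ restricts to $\rho_\lambda\phi_\lambda$, where $\phi_\lambda$ is a linear form of norm one and $\rho_\lambda>0$. Evaluating at $p_\lambda$ gives $\rho_\lambda\ge\mathrm{const}\cdot|\lambda|^b$, so $\varepsilon/\rho_\lambda\to0$. Along a subsequence,
$$\rho_\lambda^{-1}F|_{\ell_\lambda}\longrightarrow\phi\cdot D_0|_L,\qquad\phi\ne0.$$
The limit has at least $d-1$ distinct roots, again a contradiction.

*Proof of 3.* The order $m$ of $\eta(C_\lambda,p_\lambda)$ divides $e$, and $G|_{C_\lambda}$ is the $(e/m)$-th power of a section of $\mathcal O_{C_\lambda}(m)$.

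Since $d\ge3$, the curve $L\cup D_0$ has a node $q\ne p$. In an affine chart at $q$, the function $y$ is a coordinate on the corresponding annulus of $C_\lambda$. By (3), $G=\varepsilon R/y$ on this annulus. As $R$ is a unit near $q$, the winding number of $G$ around the annulus is $\pm1$. Hence $e/m=1$. ∎

**Proof of Theorem B.** Assume $d\le e$ and take $(F,G)$ from Proposition 4.1.

The linear system spanned by $G$ and $FP_{e-d}$ has a single base point, at which its general member is smooth. By Bertini's theorem, $G+WF$ is smooth for general $W\in P_{e-d}$.

We now have two smooth curves with versal contact $de$. Apply (V1) to split their intersection according to the given partition. Smoothness of both curves persists, and the codimension is $\sum(m_i-1)=de-r$. ∎

## 5. Pencils

### 5.1. Proof of Theorem A

Let $d=e\ge3$ and $g=(d-1)(d-2)/2$. Use the family constructed in §§3–4, with $\lambda\ne0$ small. Here
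$$b=1,\qquad a=d^2-1\ge8,\qquad|\varepsilon|\asymp|\lambda|^{a+1}.$$

The pencil $\langle F,G\rangle$ has the single base point $p_\lambda$ and contains the smooth curve $C_\lambda$. If some member had a component of degree $m<d$, that component would meet $C_\lambda$ only at $p_\lambda$. The order of $\eta(C_\lambda,p_\lambda)$ would then divide $m$, contrary to Proposition 4.1(3). So the pencil satisfies (C1)–(C3).

It remains to determine the singular members. Consider any pencil $(C_t)$ of reduced curves of degree $d$, with smooth general member and $r$ base points. Its total space in $\mathbb P^2\times\mathbb P^1$ has Euler characteristic $3+r$. The member $C_t$ has Euler characteristic $2-2g+\mu(C_t)$, where $\mu(C_t)$ is its total Milnor number. Therefore
$$\sum_t\mu(C_t)=4g+r-1. \tag{7}$$

For our pencil, we exhibit $4g=2d(d-3)+4$ distinct singular members. Then (7) forces each to have exactly one node, and shows that there are no others.

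Put $\varphi=G/F$. Every critical value $t$ of $\varphi$ on $\{F\ne0\}$ gives a singular member $G=tF$.

**(a) Two members for each tangent line to $D_0$ from $p$.** The projection $h_0=x/y:D_0\to\mathbb P^1$ from $p$ has degree $d-2$. By Riemann–Hurwitz, its total ramification is $d(d-3)$.

By Proposition 4.1(2) for $D_0$, the ramification points are simple and have distinct images. The same property shows that $t_0=h_0(p)$ is not a branch value. All these values are finite, because $L$ is transverse to $D_0$.

Let $q$ be a ramification point. By (3),
$$\varphi=h+\frac{\varepsilon}{w},\qquad h=\frac My,\qquad w=\frac{yF}{R}.$$
Both $h$ and $w$ are holomorphic near $q$ and depend holomorphically on $\lambda$. At $\lambda=0$, the function $w$ is a local equation of $D_0$.

Complete $w$ to coordinates $(w,z)$. At $q$, for $\lambda=0$, we have $h_z=0$, $h_{zz}\ne0$ and $h_w\ne0$. So $h_z=0$ defines a graph $z=z(w)$. Put $k(w)=h(w,z(w))$; then $k'(0)$ stays away from zero as $\lambda\to0$.

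The critical points of $\varphi$ near $q$ are the points of this graph with $w^2k'(w)=\varepsilon$. There are two, with values
$$k(0)\pm2\sqrt{\varepsilon k'(0)}+o(|\varepsilon|^{1/2}).$$
These values are distinct and tend to $h_0(q)$. We obtain $2d(d-3)$ distinct singular members, whose parameters stay away from $t_0$.

**(b) Three members singular near $p$.** Put $\theta=V/U$ and $\hat R=R/U$. By (3), in the coordinates $(u,v)$,
$$G=\theta F+vR,\qquad \varphi=\theta+\frac{v\hat R}{\varepsilon-uv}. \tag{8}$$

At $\lambda=0$ we have $\hat R=y\theta-x$, so $\theta|_{D_0}=h_0+O(u^{a-1})$. Thus at $\lambda=0$ we have $\theta(p)=t_0$. Also $\alpha=\theta_u(p)\ne0$, because $h_0$ is unramified at $p$.

Let $t_\lambda$ be the value of $\theta$ at $u=v=0$, so that $t_\lambda\to t_0$. Choose $\nu$ with $\nu^3=\varepsilon$, and substitute
$$u=\nu X,\qquad v=\nu^2Y.$$
For bounded $(X,Y)$ we have $c_i(s,uv)=c_i(s,\varepsilon)+O(\nu^3)$. Since $a>2$, formula (5) gives
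$$c_0=O(\lambda^a)=o(\nu^2),\qquad c_1=O(\lambda^{a-1})=o(\nu),\qquad c_2=o(1).$$

Hence (4) shows that $\hat R/\nu^2\to\beta Y$ for some constant $\beta\ne0$. By (8),
$$\frac{\varphi-t_\lambda}{\nu}\longrightarrow\Phi(X,Y)=\alpha X+\frac{\beta Y^2}{1-XY},$$
locally uniformly on $XY\ne1$.

The critical points of $\Phi$ are given by $XY=2$ and $Y^3=-\alpha/\beta$. There are three, with the distinct values $3\alpha/Y$. Isolated critical points persist under small holomorphic perturbations. So we obtain three distinct singular members, with parameters $t_\lambda+O(\nu)$.

**(c) The member singular at the base point.** At $p_\lambda$ the differentials $dF$ and $dG$ are proportional, so one member $G=tF$ is singular there. We have $F=R=0$ at $p_\lambda$. By (8) and (6),
$$t=\frac{G_v}{F_v}(p_\lambda)=\Big(\theta-\frac{vR_v}{uU}\Big)(p_\lambda)=t_\lambda-\alpha\lambda+o(\lambda).$$
Since $\nu=o(\lambda)$, this member differs from those in (b).

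The four parameters in (b) and (c) tend to $t_0$, so they differ from those in (a). This gives the required $4g$ members.

**Arbitrary base multiplicities.** The curves that are smooth or have just one node form an open subset of $|\mathcal O(d)|$. This subset contains our pencil. By compactness it contains every nearby pencil.

By (V1), some nearby pencil has base multiplicities $m_1,\dots,m_r$, and the family of all pairs is versal along its base points. A plane curve of degree at least three whose only singularity is one node is irreducible. This proves assertion 1, and (7) gives assertion 2.

Finally, the Grassmannian of pencils has dimension $d^2+3d-2$. By (V1), the base multiplicities define locally a submanifold of codimension $d^2-r$. This proves assertion 3. ∎

### 5.2. Complements

A smooth plane curve $C$ of degree $d\ge3$ lies in only finitely many pencils with one base point. Indeed, the base point determines the pencil. It satisfies $\mathcal O_C(d^2p)\cong\mathcal O_C(d)$, which has finitely many solutions since $g\ge1$.

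Consequently, the smooth members of our $(3d-1)$-dimensional family of pencils fill a locus of dimension $3d$. Its codimension is $d(d-3)/2$.

**Proposition 5.1.** *Every pencil of degree $d\geq3$ satisfying (C1)–(C3) is non-isotrivial.*

*Proof.* Isomorphic smooth plane curves of degree $d$ are projectively equivalent. By the finiteness just noted, an isotrivial pencil would have infinite stabilizer in $\mathrm{PGL}_3$. This stabilizer would contain $\mathbb G_a$ or $\mathbb G_m$.

A subgroup $\mathbb G_a$ preserves some member. But its irreducible invariant curves have degree at most two.

A subgroup $\mathbb G_m$ preserves at least two members. In diagonalizing coordinates, all its irreducible invariant curves other than the coordinate lines are given by linear combinations of the same two monomials. The pencil would therefore contain a monomial, contrary to (C3). ∎

**Example.** For prime $d=2k+1$, conditions (C1)–(C3) can also be met by explicit equations, which extend the cubic example of [MPS1]. Put
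$$W=x^{k+1}+yz^k,\qquad F=z^kW+xy^{2k},\qquad G=x^kW-y^{2k+1}.$$
The identity $x^kF-z^kG=y^{2k}W$ shows that $p=(0:0:1)$ is the only base point. Since $F$ is smooth at $p$, the general member $C$ is smooth. Its tangent line at $p$ has contact $k+1<d$. So $\eta(C,p)$ is nontrivial, and hence has order $d$. This gives (C3), as in §5.1.

## 6. Arbitrary surfaces: proof of Theorem C

We consider two kinds of *collections*. For one equation, a collection is a list of simple curve singularities. For two equations, it is a list of tangencies: points where both curves are smooth and meet with a prescribed multiplicity.

A vector space of equations *carries* a collection if some element has the listed germs at distinct points, and the space is versal there along these points. No condition is imposed elsewhere.

For $d\le e$, we can make $G$ smooth at the point of contact in Proposition 3.1 by adding a multiple of $F$. So (V1) gives:
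$$P_d\oplus P_e\ \text{ carries tangencies }m_1,\dots,m_r\ \text{ whenever }\ \sum m_i\le Nde. \tag{9}$$

Let $H$ be very ample on $S$, and take $N=H^2$.

**Lemma 6.1.** *There is a constant $c_1$ such that every collection carried by $P_d$ is carried by $H^0((d+c_1)H)$. Likewise, every collection carried by $P_d\oplus P_e$ is carried by $H^0((d+c_1)H)\oplus H^0((e+c_1)H)$.*

*Proof.* Fix a smooth curve $\Gamma\in|H|$ and a point $p\in\Gamma$. Trivialize $\mathcal O(H)$ near $p$. Choose local coordinates $(x,y)$ at $p$ such that $y$ is the section defining $\Gamma$. Choose $c_1$ so that $Nc_1\ge2g(\Gamma)$, and so that $H^0(S,kH)\to H^0(\Gamma,kH)$ is onto for $k\ge c_1$.

Let $i+Nj\le Nd$ and $k=d+c_1-j$. Then $k\ge c_1$ and $\deg(kH|_\Gamma)\ge i+2g(\Gamma)$. So some section of $kH|_\Gamma$ vanishes to order exactly $i$ at $p$. Lift it to $S$ and multiply by $y^j$. After scaling, this gives a section
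$$\sigma_{ij}=y^j\big(x^i+O(x^{i+1})+O(y)\big)\in H^0((d+c_1)H).$$

For an integer $w>Nd$, the function
$$t^{-i-wj}\sigma_{ij}(tx,t^wy)$$
is holomorphic for $(x,y)$ in any given bounded region and $t$ small. At $t=0$ it equals $x^iy^j$. Apply (V2) to the linear combinations of these functions, and fix a small $t\ne0$.

For pairs, use the same argument with $w>N\max(d,e)$. Smoothness of the two curves at the tangencies is preserved by small perturbations. ∎

The next lemma removes all unwanted singularities. Fix $c_2\ge2$ such that $K_S+c_2H$ is globally generated.

**Lemma 6.2.** *Let $E=\mathcal O(dH)$ or $E=\mathcal O(dH)\oplus\mathcal O(eH)$, with $d,e\ge0$, and put $E'=E(c_2H)$. Suppose that $H^0(E)$ carries a collection. Then $H^0(E')$ carries it by means of a section with the following properties.*

- *In rank one, the curve is irreducible and has no other singularities.*
- *In rank two, both curves are smooth, and they are transverse at all other points.*

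*Proof.* Let $\sigma$ carry the collection along $\Sigma$. Choose $h_0\in H^0(c_2H)$ vanishing at no point of $\Sigma$. By (V1), the sections near $h_0\sigma$ for which the germs persist form a manifold $B$. For $\sigma'\in B$, let $\Sigma'$ be the set of these points, and put $T'=\bigoplus_{q\in\Sigma'}T^1_q(\sigma')$.

The map $h_0H^0(E)\to T'$ is onto at $h_0\sigma$. After shrinking $B$, it is onto for every $\sigma'\in B$. The maps to the $T^1_q$ are $\mathcal O_q$-linear. Hence
$$hH^0(E)\to T'\ \text{ is onto for every }h\in H^0(c_2H)\text{ vanishing at no point of }\Sigma'. \tag{10}$$

Given $q\notin\Sigma'$, choose such an $h$ vanishing at least twice at $q$. A power of a general hyperplane section through $q$ will do.

Every 1-jet of $E'$ at $q$ comes from a global section. By (10), we can correct that section so that it maps to zero in $T'$, without changing its 1-jet at $q$. Thus $T_{\sigma'}B$ maps onto the space of 1-jets at $q$. The jet evaluation map on $\{(\sigma',q):q\notin\Sigma'\}$ is therefore a submersion.

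Each of the conditions
$$F=dF=0,\qquad G=dG=0,\qquad F=G=dF\wedge dG=0$$
has codimension three in the jet space; in rank one only the first applies. Since $\dim S=2$, almost every $\sigma'\in B$ avoids these conditions outside $\Sigma'$.

It remains to prove irreducibility in rank one. Let $C$ be the curve obtained. The argument for (10), applied with $h\in H^0(K_S+c_2H)$, shows that $H^0(K_S+C)$ maps onto $T'\otimes K_S$.

Suppose that $C=C_1+C_2$, with equations $f_1,f_2$. The scheme $Z=C_1\cap C_2$ is finite, and it is nonempty because ample divisors are connected. The Tjurina ideal of $f_1f_2$ lies in $(f_1,f_2)$. So $H^0(K_S+C)$ maps onto $H^0(\mathcal O_Z(K_S+C))$.

However, the sum of the local residues of $\Omega/(f_1f_2)$ is a nonzero functional of $\Omega\in H^0(\mathcal O_Z(K_S+C))$. It vanishes on global sections by the residue theorem [GH, Ch. 5]. This is a contradiction. ∎

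Theorem C follows from (9) and Lemmas 6.1 and 6.2, with $c=c_1+c_2$. ∎

## 7. Simple singularities: proof of Theorem D

### 7.1. Types A and D

**Lemma 7.1.** *Suppose that $(F,G)\in P_d\oplus P_e$ has versal contact $n$ at $0$, and that $G=0$ is also smooth there. Then $FG$ has a singularity $A_{2n-1}$ at $0$, and $P_{d+e}$ is versal at $FG$ along $0$.*

*Proof.* Two smooth branches with contact $n$ form an $A_{2n-1}$. Let $J$ be the Tjurina ideal of $FG$, and let $I=(F,G)\supset J$. After a shear, $F_x(0)\ne0$.

By Lemma 2.1, the polynomials $F_x\dot G-G_x\dot F\in P_{d+e}$ span $\mathcal O/I$.

The identity $F\,\xi(FG)=F^2\xi G+FG\,\xi F$ and the smoothness of $G$ give $F^2\in J$. Similarly $G^2\in J$, so $I^2\subset J$. Hence $(\dot F,\dot G)\mapsto G\dot F+F\dot G$ induces a surjection $T^1_0(F,G)\to I/J$. By versality, elements of $P_{d+e}$ also span $I/J$. ∎

Take degrees $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ in Proposition 3.1, where $k\ge2$. Then $2n=N\lfloor k^2/2\rfloor$. Deforming $y^2=x^{2n}$ and using (V1), we find:
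$$P_k\ \text{ carries }A_{k_1},\dots,A_{k_r}\ \text{ whenever }\ \sum(k_i+1)\le N\lfloor k^2/2\rfloor. \tag{11}$$

**Proof of Theorem D(1).** Take $N=1$. Start with the two smooth curves of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ from the proof of Theorem B, meeting at one point. Their union has only one singular point. So the small deformation giving (11) has no other singularities.

If this deformation is reducible, its components are two smooth curves close to the original ones. Bézout's theorem then gives $\sum(k_i+1)=\lfloor d^2/2\rfloor$. ∎

**Lemma 7.2.** *Let $k\geq 2$. A collection of $q$ singularities of types A and D, with total Milnor number $\mu$, is carried by $P_{k+2q}$ whenever $\mu+q\le N\lfloor k^2/2\rfloor$.*

*Proof.* Replace each $D_m$ by $A_{m-3}$ and use (11). It suffices to convert one $A_{m-3}$ into $D_m$ while passing from $P_k$ to $P_{k+2}$.

Let $f\in P_k$ carry a collection with $A_{m-3}$ at $p$. Let $\ell$ be a general affine linear function vanishing at $p$. In suitable local coordinates, and up to units,
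$$\ell=X,\qquad \ell f=X(Y^2-X^{m-2}).$$
This is a singularity $D_m$, with Tjurina ideal $J=(XY,\ Y^2-(m-1)X^{m-2})$.

The submodule $\ell^2T^1_p(\ell f)$ is annihilated by $(Y,X^{m-3})$, which is the Tjurina ideal of $f$. So $\ell^2P_k$ maps onto the direct sum of this submodule and the spaces $T^1$ at the other points. The remaining quotient is $\mathcal O_p/(J,X^2)=\mathcal O_p/\mathfrak m_p^2$, which is spanned by $P_1$. ∎

### 7.2. Combining collections

A finite set $\mathcal A\subset\mathbb Z^2$ *carries* a collection if the Laurent polynomials supported in $\mathcal A$ carry it at points of $(\mathbb C^*)^2$. This property is invariant under affine automorphisms of $\mathbb Z^2$. It passes to larger sets and to subcollections.

Let $\Delta_d$ be the triangle $i,j\ge0$, $i+Nj\le Nd$, of area $Nd^2/2$. Its lattice points carry whatever $P_d$ carries, since a translation of $\mathbb C^2$ moves any finite set into the torus.

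**Lemma 7.3.** *If $\mathcal A_1$ and $\mathcal A_2$ are strictly separated by a line and carry two collections, then $\mathcal A_1\cup\mathcal A_2$ carries their disjoint union.*

*Proof.* Choose an integral affine function $\psi$, negative on $\mathcal A_1$ and positive on $\mathcal A_2$. Consider
$$\sum_{m\in\mathcal A_1}a_mz^m+\sum_{m\in\mathcal A_2}t^{\psi(m)}a_mz^m
\qquad\text{and}\qquad
\sum_{m\in\mathcal A_1}t^{-\psi(m)}a_mz^m+\sum_{m\in\mathcal A_2}a_mz^m.$$
For $t\ne0$, these differ by a scalar and a translation of the torus.

Use the first expression near the points of the first collection, and the second near the points of the second. At $t=0$ the resulting family of germs is versal in the coefficients $a_m$. Apply (V2). For small $t\ne0$, the two sets of points are disjoint after the torus translation. ∎

We use the following form of the theorem of Shustin and Westenberger [SW]; see also [GS].

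> For each fixed simple singularity type $X$, there are T-smooth plane curves of degree $k$ with $(1-o(1))\,k^2/(2\mu(X))$ singular points of type $X$, as $k\to\infty$.

**Proof of Theorem D(2).** By Lemmas 6.1 and 6.2, it suffices to prove the following for each $0<\kappa<1$ and all large $d$: the lattice points of $\Delta_d$ carry every ADE collection with $\mu\le(1-\kappa)Nd^2/2$.

Fix $\delta>0$, sufficiently small in terms of $\kappa$ and $N$. A *block* of side $s$ is an integral translate of $[0,s)^2$, where $s$ is a positive integer. It carries what its lattice points carry.

*Blocks for large types.* Apply Lemmas 7.2 and 6.1 to $\mathbb P^1\times\mathbb P^1$ with the divisor of bidegree $(1,1)$, which has self-intersection $2$. An automorphism moves the singular point into the torus. We find that $A_m$, and likewise $D_m$, is carried by a block of side $\sqrt m+O(1)$. So for all but finitely many simple types $X$, one copy of $X$ is carried by a block of area at most $(1+\delta)\mu(X)$.

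*Blocks for the remaining types.* The square $[0,k+1]^2$ contains two strictly separated copies of the Newton triangle of plane curves of degree $k$. Apply [SW] and Lemma 7.3. For each of the finitely many remaining types $X$, we get a number $q_X$ and a block of area at most $(1+\delta)q_X\mu(X)$ that carries $q_X$ copies of $X$.

*Distributing the collection.* Set aside the singularities with Milnor number greater than $\delta^2d^2$. There are at most $N/(2\delta^2)$ of them, and for large $d$ they have type A or D. Let $\mu''$ be their total Milnor number, and put $\mu'=\mu-\mu''$.

Assign the other singularities to blocks as above. At most one block for each of the finitely many remaining types is not full. For large $d$, all blocks have side at most $\sigma=2\delta d$, and their total area is at most $(1+\delta)\mu'+O(1)$.

*Packing the blocks.* Place the blocks in $\Delta_d$ in order of decreasing side. Fill horizontal rows from left to right, starting at the bottom. Start a new row whenever the next block does not fit. The height of a row is the side of its first block.

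At any stage, the uncovered area in the rows is at most $(3N+1)\sigma d$:

- The gaps above the blocks in completed rows have total area at most $N\sigma d$, because the differences of successive row heights telescope.
- The right ends of completed rows have width at most $(N+1)\sigma$, hence total area at most $(N+1)\sigma d$.
- The current row has area at most $N\sigma d$.

So the part of $\Delta_d$ above the rows is a translate of some $\Delta_h$, with
$$\frac{Nh^2}{2}\ \ge\ \frac{Nd^2}{2}-(1+\delta)\mu'-O(1)-(3N+1)\sigma d\ \ge\ \mu''+\frac{\kappa Nd^2}{4}.$$
In particular $h\ge d\sqrt{\kappa/2}$. Since $\delta$ is small, there is always room to start another row, and all blocks get placed.

By the same inequality and Lemma 7.2, the final triangle $\Delta_h$ carries the boundedly many singularities that were set aside.

The lattice points of adjacent blocks in a row are separated by vertical lines. Those of successive rows, and of the final triangle, are separated by horizontal lines. Repeated use of Lemma 7.3 completes the proof. ∎

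## References

- **[An]** D. Anderson, *Okounkov bodies and toric degenerations*, Math. Ann. 356 (2013).
- **[BCGGM]** M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Compactification of strata of Abelian differentials*, Duke Math. J. 167 (2018).
- **[Du]** M. Dumnicki, *Cutting diagram method for systems of plane curves with base points*, Ann. Polon. Math. 90 (2007).
- **[Ga]** R. Gattazzo, *Points of type 9 on an elliptic cubic* (Italian), Rend. Sem. Mat. Univ. Padova 61 (1979), 285–301.
- **[GH]** P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
- **[GLS]** G.-M. Greuel, C. Lossen, E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.
- **[GS]** G.-M. Greuel, E. Shustin, *Plane algebraic curves with prescribed singularities*, arXiv:2008.02640.
- **[Ko]** J. Kollár, *Log K3 surfaces with irreducible boundary*, arXiv:2407.08051.
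- **[KT]** T. Keilen, I. Tyomkin, *Existence of curves with prescribed topological singularities*, Trans. Amer. Math. Soc. 354 (2002).
- **[Loo]** E. Looijenga, *Isolated Singular Points on Complete Intersections*, Cambridge Univ. Press, 1984.
- **[Los]** C. Lossen, *New asymptotics for the existence of plane curves with prescribed singularities*, Comm. Algebra 27 (1999).
- **[MPS1]** R. Moschetti, G. P. Pirola, L. Stoppino, *Pencils of plane cubics with one base point*, Rend. Circ. Mat. Palermo (2) 74 (2025), Paper 60; arXiv:2407.04569.
- **[MPS2]** R. Moschetti, G. P. Pirola, L. Stoppino, *Conic linear series and pencils of plane quartics*, arXiv preprint, November 2025.
- **[Ni]** I. Nikitin, *Bivariate systems of polynomial equations with roots of high multiplicity*, arXiv:1910.12541.
- **[Sh]** E. Shustin, *Analytic order of singular and critical points*, Trans. Amer. Math. Soc. 356 (2004); arXiv:math/0209043.
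- **[SW]** E. Shustin, E. Westenberger, *Projective hypersurfaces with many singularities of prescribed types*, J. London Math. Soc. (2) 70 (2004), 609–624.
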